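\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{array,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{quest}[theorem]{Question}

\newcommand{\tg}{\theta_g}
\newcommand{\tl}{\theta_\ell}
\newcommand{\tf}{\theta_f}
\newcommand{\Z}{\mathbb{Z}}

\title{The thickness of every complete bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{thickness} of a graph is the least number of planar graphs whose union it is. In 1964, Beineke, Harary, and Moon showed that $K_{m,n}$ has thickness $\lceil mn/(2(m+n-2))\rceil$, except possibly for an infinite family of pairs of odd numbers $m,n$. It is a long-standing conjecture that there are no exceptions. We prove this conjecture.

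The proof is phrased in terms of the folded and global covers introduced by Knauer and Ueckerdt. We split the vertices so as to obtain a planar graph, and do this flexibly enough that the copies of each vertex can afterwards be moved to different layers. The construction is explicit and applies to all $m$ and $n$. It also shows that the local thickness of $K_{m,n}$ equals its thickness.
\end{abstract}

\section{Introduction}\label{sec:int}

Decomposing a graph into few planar graphs is among the oldest problems of topological graph theory. The least number of parts is the \emph{thickness}, a name due to Tutte~\cite{Tut-63}. Euler's formula gives a lower bound, and much of the early work was devoted to attaining this bound for the standard families of graphs. For hypercubes this was done by Kleinert~\cite{Kle-67}. For complete graphs, Beineke and Harary~\cite{Bei-65} handled five residue classes modulo six, and the last class was settled in 1976~\cite{Ale-76,Vas-76}. See~\cite{Bei-97,Mut-98} for surveys.

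For complete bipartite graphs the answer has remained incomplete. Beineke, Harary, and Moon~\cite{Bei-64} proved in 1964 that for $m\le n$ the thickness of $K_{m,n}$ is
\[
 T(m,n)=\left\lceil\frac{mn}{2(m+n-2)}\right\rceil,
\]
except possibly when $m$ and $n$ are both odd and $n=\lfloor 2k(m-2)/(m-2k)\rfloor$ for some integer $k$. We call such pairs \emph{exceptional}. There are infinitely many of them, among them $(13,17)$, $(17,21)$, $(19,29)$, $(19,47)$, and $(21,25)$. Some individual pairs were settled later, see~\cite{Bei-67,Bei-97}, and Hu and Chen~\cite{Hu-24} determined the thickness of $K_{n,n+8}$. To our knowledge, the conjecture that the formula always holds (see~\cite{Hu-24}) has stayed open. Its proof is the main goal of this paper.

\begin{theorem}\label{thm:main}
 For all positive integers $m,n$ with $m+n\ge3$, the thickness of $K_{m,n}$ is $T(m,n)$.
\end{theorem}

Our terminology comes from Knauer and Ueckerdt~\cite{Kna-16}, who place every covering problem alongside two relaxations. For planar graphs the three parameters are as follows.

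The \emph{global} covering number is the thickness. The \emph{local} covering number, or local thickness, allows any number of planar graphs and counts only how many of them contain a given vertex. The \emph{folded} covering number is the least $k$ such that splitting each vertex into at most $k$ copies can make the graph planar. It is also known as the planar split thickness~\cite{Epp-18}. Its value for $K_{m,n}$ follows from work of Cao, West, and Yang~\cite{Cao-21} on bar visibility representations.

A folded cover comes from a decomposition into planar layers only if the copies of each vertex lie in different layers. As stressed in~\cite{Kna-16}, this assignment of pieces to layers is often the hard part of a covering problem. We make it easy by choosing the splitting suitably. All our layers are built around one common cycle, and all but two copies of each vertex of the larger side fit into \emph{every} layer. It remains to place two copies per vertex, which we do by rotating the layers against each other.

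\begin{table}[htb]
 \centering
 \renewcommand{\arraystretch}{1.7}
 \begin{tabular}{|c|c|c|c|}
  \hline
  $(m,n)$ & global & local & folded\\
  \hline
  not exceptional & $T(m,n)$ \cite{Bei-64} & $T(m,n)$ (\cite{Bei-64}, P\ref{prop:euler}) & $\left\lceil\frac{mn+4}{2(m+n)}\right\rceil$ \cite{Cao-21}\\
  \hline
  exceptional & $T(m,n)$ (T\ref{thm:main}) & $T(m,n)$ (T\ref{thm:main}, P\ref{prop:euler}) & $\left\lceil\frac{mn+4}{2(m+n)}\right\rceil$ \cite{Cao-21}\\
  \hline
 \end{tabular}
 \caption{The planar covering numbers of $K_{m,n}$ for $2\le m\le n$. T and P refer to a theorem and a proposition below.}
 \label{tab:results}
\end{table}

Table~\ref{tab:results} summarizes the situation. The new part of Theorem~\ref{thm:main} concerns the exceptional pairs, but our proof covers all pairs and does not use~\cite{Bei-64}.

Section~\ref{sec:small} shows the method on a small graph. Section~\ref{sec:covers} contains the definitions and the lower bound, and Section~\ref{sec:wheels} introduces the plane graphs from which the layers are made. Theorem~\ref{thm:main} is proved in Section~\ref{sec:results}. In Section~\ref{sec:sep} we compare the three parameters and comment on the running time of the construction. All graphs are finite and simple.

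\section{A Folded and a Global Cover of $K_{5,12}$}\label{sec:small}

Let the smaller side $A$ of $K_{5,12}$ consist of a triangle $0,1,2$ and two further vertices $p_0,p_1$. Joining $p_0$ and $p_1$ to the triangle gives a plane triangulation $F$ on $A$ with six faces. The edges of $F$ do not belong to $K_{5,12}$ and serve only as scaffolding. For every face of $F$, the two vertices not on that face form an edge of $F$.

Take two copies of $F$, and assign their twelve faces to the twelve vertices of the larger side. Split each such vertex $b$ into two copies. The first is drawn in the face of $b$ and joined to its three corners. The second is drawn next to the complementary edge and joined to its two ends. After erasing the scaffolding we have a planar graph in which every vertex of $K_{5,12}$ has two copies and every edge is represented.

This is a folded cover, whichever copy of $F$ we use for the complementary edge. It is a decomposition into two planar graphs if, for every $b$, we use the copy of $F$ that does \emph{not} contain the face of $b$. Nothing prevents this choice, since a face has room for one vertex only, whereas an edge has room for any number.

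In general we use larger faces, and some vertices receive two of them.

\section{Covers and Covering Numbers}\label{sec:covers}

We specialize the definitions of~\cite{Kna-16} to planar graphs. A \emph{planar cover} of $H$ of \emph{size} $k$ is a homomorphism $\varphi$ to $H$ from the disjoint union of planar graphs $G_1,\dots,G_k$, such that every edge of $H$ is the image of an edge. The elements of $\varphi^{-1}(v)$ are the \emph{copies} of $v$. The cover is \emph{injective} if no $G_i$ contains two copies of the same vertex.

\begin{definition}
 For a graph $H$, let
 \begin{itemize}[label=]
  \item $\tg(H)$ be the least size of an injective planar cover of $H$,
  \item $\tl(H)$ be the least value of $\max_v|\varphi^{-1}(v)|$ over injective planar covers $\varphi$ of $H$,
  \item $\tf(H)$ be the least value of $\max_v|\varphi^{-1}(v)|$ over all planar covers $\varphi$ of $H$.
 \end{itemize}
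\end{definition}

Thus $\tg$ is the thickness, and $\tf(H)\le\tl(H)\le\tg(H)$. The usual lower bound on the thickness already holds for the local parameter.

\begin{proposition}\label{prop:euler}
 If $m+n\ge3$, then $\tl(K_{m,n})\ge T(m,n)$.
\end{proposition}
\begin{proof}
 Put $\nu=m+n$, and consider an injective planar cover with at most $j$ copies of each vertex. Each $G_i$ is bipartite and has $\nu_i\le\nu$ vertices. If $\nu_i\ge3$, then $G_i$ has at most $2\nu_i-4\le(2-4/\nu)\nu_i$ edges by Euler's formula. If $\nu_i\le2$, then it has at most $\nu_i/2\le(2-4/\nu)\nu_i$ edges. Since $\sum_i\nu_i\le j\nu$, we get $mn\le j(2\nu-4)$.
\end{proof}

For the upper bound we formalize Section~\ref{sec:small}. A \emph{frame} on a set $A$ is a $2$-connected plane graph with vertex set $A$. A \emph{site} of a frame is one of its edges or faces, and the vertices of a face are those of its boundary cycle. The first part of the next lemma is the standard way of drawing a bipartite graph as an incidence graph.

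\begin{lemma}\label{lem:sites}
 Let $F_0,\dots,F_{k-1}$ be frames on $A$, and let $H$ be the complete bipartite graph with sides $A$ and $B$. Suppose that every $b\in B$ is assigned $k$ sites of these frames whose vertex sets partition $A$, and that no face is assigned to two vertices. Then:
 \begin{enumerate}[label=(\roman*)]
  \item $\tf(H)\le k$.
  \item If the sites of each $b\in B$ belong to $k$ different frames, then $\tg(H)\le k$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 We turn $F_i$ into a planar graph $G_i$. For each face of $F_i$ assigned to a vertex $b$, put a copy of $b$ inside the face and join it to all vertices of the face. The drawing stays plane. Then replace each edge $xy$ of $F_i$ by parallel paths of length two from $x$ to $y$, one for each $b$ to which this edge is assigned, with a copy of $b$ as its middle vertex. An edge assigned to no vertex is deleted.

 Every vertex of $H$ has $k$ copies in $G_0,\dots,G_{k-1}$. The neighborhoods of the copies of $b\in B$ partition $A$, so we have a planar cover of $H$ of size $k$. Under the assumption of (ii) it is injective.
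\end{proof}

\section{Wheels}\label{sec:wheels}

In this section and the next, fix integers $k$ and $r$ with
\begin{equation}\label{eq:range}
 k\ge2\qquad\text{and}\qquad 1\le r\le 2k-2,
\end{equation}
and put
\[
 M=r+2k-2,\qquad A=\Z_M\cup\{p_0,p_1\}.
\]
Then $|A|=2k+r$, $M\ge3$, and $M\ge2r$.

The \emph{rim} is the cycle on $\Z_M$ with edges $\{x,x+1\}$, and $p_0,p_1$ are the \emph{hubs}. A \emph{wheel} consists of the rim, one hub, and at least two edges from this hub to the rim, called \emph{spokes}. The ends of the spokes cut the rim into \emph{arcs}. We write $[x,x+a]$ for the arc with vertices $x,x+1,\dots,x+a$, and call $a$ its \emph{length}. An arc of length $r$ is \emph{full}.

Two wheels with different hubs form a frame on $A$, with $p_0$ drawn inside the rim and $p_1$ outside. Its faces correspond to the arcs of the two wheels: the face of an arc has as its vertices the hub and the vertices of the arc.

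We say that a wheel \emph{serves} the rim vertex $x$ if it has a spoke ending at one of
\[
 x-1,\ x-3,\ \dots,\ x-(2k-3).
\]
The following lemma describes the two ways in which we split a vertex.

\begin{lemma}\label{lem:split}
 Let $W$ and $W'$ be wheels with different hubs.
 \begin{enumerate}[label=(\roman*)]
  \item Suppose that $[x,x+r]$ is an arc of $W$ and that $W'$ serves $x$. Then $A$ is partitioned by the face of this arc, a spoke of $W'$, and $k-2$ rim edges.
  \item Suppose that $[x-e,x]$ is an arc of $W$ and $[x+s+1,x+s+1+c]$ is an arc of $W'$, where $e+c=r$, and $s$ is even with $0\le s\le2k-4$. Then $A$ is partitioned by the faces of these two arcs and $k-2$ rim edges.
 \end{enumerate}
\end{lemma}
\begin{proof}
 In (i), the rim vertices outside the arc form the path $x-1,x-2,\dots,x-(2k-3)$. Take a spoke of $W'$ ending at $x-(2i+1)$, where $0\le i\le k-2$. Removing its end from the path leaves two paths, possibly empty, with $2i$ and $2k-4-2i$ vertices.

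 In (ii), the two arcs and the $s$ vertices between them make up $r+2+s\le M$ consecutive rim vertices. So the arcs are disjoint, and the remaining rim vertices form two paths, possibly empty, with $s$ and $2k-4-s$ vertices.

 In both cases the two hubs are covered, and the remaining paths have even orders summing to $2k-4$. Hence they are partitioned by $k-2$ rim edges.
\end{proof}

\section{Results}\label{sec:results}

We construct $2k$ wheels $W_0,\dots,W_{2k-1}$, where $W_h$ has hub $p_0$ for even $h$ and $p_1$ for odd $h$. We first choose the lengths of their arcs and then their positions on the rim. Finally we combine the wheels into frames.

\subsection{Cutting the Rims}\label{subsec:cut}

Each vertex of the larger side will use arcs of total length $r$. What is left over at the end of one wheel is completed at the start of the next. For $0\le h\le2k-1$, define $c_h,e_h\in\{0,\dots,r-1\}$ by
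\[
 c_h\equiv-hM\pmod r\qquad\text{and}\qquad e_h\equiv(h+1)M\pmod r .
\]
Then $f_h=(M-c_h-e_h)/r$ is an integer, and $f_h\ge1$ because $M\ge2r$. Moreover $c_0=0$, and for $h\le2k-2$ we have
\begin{equation}\label{eq:pair}
 e_h=c_{h+1}=0\qquad\text{or}\qquad e_h+c_{h+1}=r .
\end{equation}

Given an integer $\beta_h$, the wheel $W_h$ is defined by starting at the rim vertex $\beta_h$ and laying out, in increasing direction,
\begin{enumerate}[label=\arabic*)]
 \item an arc of length $c_h$, the \emph{head} of $W_h$,
 \item $f_h-1$ full arcs,
 \item an arc of length $e_h$, the \emph{tail} of $W_h$,
 \item one more full arc.
\end{enumerate}
A head or tail of length $0$ is omitted. The lengths sum to $M$ and each is at most $r\le M/2$, so this defines a wheel. The purpose of this order is that the last arc is always $[\beta_h-r,\beta_h]$. In particular, $W_h$ has spokes ending at $\beta_h$ and $\beta_h-r$, and its tail ends at $\beta_h-r$.

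For $0\le h\le2k-2$ put
\[
 s_h=r-1-(\beta_h-\beta_{h+1}),
\]
so that the head of $W_{h+1}$ starts at $(\beta_h-r)+s_h+1$.

\subsection{Rotating the Wheels}

For a folded cover it would suffice that each full arc starts at a vertex served by one wheel with the other hub. For an injective cover we ask for two such wheels, since one of them may lie in the same frame as the arc.

\begin{lemma}\label{lem:rotate}
 The integers $\beta_0,\dots,\beta_{2k-1}$ can be chosen so that the following hold.
 \begin{enumerate}[label=(\alph*)]
  \item For $0\le h\le2k-2$, the number $s_h$ is even and $0\le s_h\le2k-4$.
  \item If $[x,x+r]$ is an arc of $W_h$, then $x$ is served by at least two wheels $W_j$ with $j\not\equiv h\pmod2$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 If $r$ is odd, then \eqref{eq:range} gives $r\le2k-3$. Hence the following cases are exhaustive.

 \begin{description}
  \item[Case 1: $r$ is even.] Put $\beta_h=-h$. Then $s_h=r-2$, which gives (a). Since $M$ is even, rim vertices have a well-defined parity. All arcs have even length, so all spokes of $W_j$ end at vertices with the parity of $j$.

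  Let $[x,x+r]$ be an arc of $W_h$, and let $j\not\equiv h\pmod2$. The arcs of $W_j$ have length at most $r$, so $W_j$ has a spoke ending at $x-d$ for some $1\le d\le r$. By parity $d$ is odd, and therefore $d\le r-1\le2k-3$. Thus all $k$ such wheels serve $x$.

  \item[Case 2: $r=1$.] Put $\beta_h=0$. Then $s_h=0$. Every wheel has all $M$ spokes and so serves every rim vertex.

  \item[Case 3: $r\ge3$ is odd and $k\ge4$.] Here $M$ is odd and
  \begin{equation}\label{eq:M}
   M\le4k-5\le k(k-1).
  \end{equation}
  For every integer $j$ let $P_j=\lfloor jM/(2k)\rfloor$, and put $\beta_h=-2P_h$.

  We have $s_h=r-1-2(P_{h+1}-P_h)$, which is even and at most $r-1\le2k-4$. If $r\ge5$, then $s_h\ge0$ because $P_{h+1}-P_h\le\lceil M/(2k)\rceil\le2$. If $r=3$, then $M=2k+1$, so $P_h=h$ for $0\le h\le2k-1$, and $s_h=0$. This proves (a).

  For (b), fix any rim vertex $x$. We claim that $W_j$ serves $x$ whenever
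  \begin{equation}\label{eq:serve}
   \beta_j\equiv x-(2i+1)\pmod M\qquad\text{for some }0\le i\le2k-3 .
  \end{equation}
  If $i\le k-2$, this is witnessed by the spoke at $\beta_j$. If $i\ge k-1$, it is witnessed by the spoke at
  \[
   \beta_j-r\equiv\beta_j+2k-2\equiv x-\bigl(2(i-k+1)+1\bigr)\pmod M .
  \]

  As $M$ is odd, there is an integer $z$ with $2z\equiv1-x\pmod M$. Condition~\eqref{eq:serve} holds if $P_j$ is congruent modulo $M$ to one of $z,z+1,\dots,z+2k-3$. Among all integers $j\not\equiv h\pmod2$, take the least one with $P_j\ge z$. Then $P_{j-2}\le z-1$, and by~\eqref{eq:M},
  \[
   z\le P_j\le P_{j+2}\le P_{j-2}+\left\lceil\frac{2M}{k}\right\rceil\le z+2k-3 .
  \]
  Since $P_{j+2k}=P_j+M$, reducing $j$ and $j+2$ modulo $2k$ changes neither their parity nor the residues of $P_j$ and $P_{j+2}$ modulo $M$. We obtain two different wheels of the required parity that serve $x$.

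  \item[Case 4: $r=k=3$.] Here $M=7$. Put $\beta_h=0$, so that $s_h=2=2k-4$. For $h\equiv0,1,2\pmod3$, the spokes of $W_h$ end at
  \[
   \{0,3,4\},\qquad\{0,2,4\},\qquad\{0,1,4\},
  \]
  respectively. Each hub has one wheel of each of these three types. Every full arc starts at $0$, $1$, or $4$, and a wheel serves $x$ if it has a spoke at $x-1$ or $x-3$. The vertices $0$ and $1$ are served by all wheels, through the spokes at $4$ and $0$. The vertex $4$ is served by the wheels of the first and third types.\qedhere
 \end{description}
\end{proof}

\subsection{From a Folded to a Global Cover}

\begin{theorem}\label{thm:construction}
 If $k$ and $r$ satisfy~\eqref{eq:range} and $N=\lfloor 2kM/r\rfloor$, then $\tg(K_{2k+r,N})\le k$.
\end{theorem}
\begin{proof}
 Choose the wheels as in Lemma~\ref{lem:rotate}, and form the frames
 \[
  F_i=W_{2i}\cup W_{2i+3}\qquad(0\le i\le k-1),
 \]
 with indices of wheels taken modulo $2k$. Every wheel lies in exactly one frame, and wheels with the same hub lie in different frames. If $k\ge3$, then $3\not\equiv\pm1\pmod{2k}$, so $W_h$ and $W_{h+1}$ also lie in different frames.

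 The side $B$ consists of vertices of two kinds.
 \begin{itemize}
  \item For each full arc of each wheel there is one vertex, which is assigned the face of this arc.
  \item For each $h\le2k-2$ with $e_h>0$ there is one vertex, which is assigned the faces of the tail of $W_h$ and the head of $W_{h+1}$.
 \end{itemize}
 No face is assigned twice. By~\eqref{eq:pair}, every vertex of $B$ uses arcs of total length $r$, and every arc is used except for the tail of $W_{2k-1}$. Hence $r|B|=2kM-e_{2k-1}$, that is, $|B|=N$.

 Consider a vertex of the first kind, with arc $[x,x+r]$ in $W_h$. By Lemma~\ref{lem:rotate}(b), two wheels with the other hub serve $x$. They lie in different frames, so one of them, $W'$, is not in the frame of $W_h$. By Lemma~\ref{lem:split}(i), the face, a spoke of $W'$, and $k-2$ rim edges partition $A$.

 Now consider a vertex of the second kind. Such vertices exist only for $k\ge3$, since for $k=2$ we have $(r,M)\in\{(1,3),(2,4)\}$ and all $e_h$ vanish. So its two faces lie in different frames. By Lemma~\ref{lem:rotate}(a) and Lemma~\ref{lem:split}(ii), these faces and $k-2$ rim edges partition $A$.

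 Thus every $b\in B$ has two sites in two different frames, and $k-2$ rim edges that complete them to a partition of $A$. Taking the rim edges from arbitrary frames gives a folded cover by Lemma~\ref{lem:sites}(i). But every frame contains the whole rim, so we may take one of these edges from each of the $k-2$ frames that $b$ does not use yet. Lemma~\ref{lem:sites}(ii) then gives $\tg(K_{2k+r,N})\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Assume that $m\le n$, and let $k=T(m,n)$. By Proposition~\ref{prop:euler}, it suffices to show $\tg(K_{m,n})\le k$. If $m\le2k$, then $K_{m,n}$ is the union of at most $k$ subgraphs of the planar graph $K_{2,n}$.

 So let $r=m-2k\ge1$. The inequality $mn\le2k(m+n-2)$ is equivalent to
 \begin{equation}\label{eq:n}
  nr\le2k(m-2).
 \end{equation}
 Since $n\ge m$, it implies $r\le2k-4k/m$. In particular $r<2k$, so $m<4k$, and the same inequality now gives $r<2k-1$. Therefore $1\le r\le2k-2$, which forces $k\ge2$, and~\eqref{eq:range} holds. Finally, $M=m-2$, so~\eqref{eq:n} says that $n\le N$. Hence $K_{m,n}$ is a subgraph of the graph in Theorem~\ref{thm:construction}.
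\end{proof}

\subsubsection*{Example}

For the exceptional graph $K_{13,17}$ we have $k=4$, $r=5$, and $M=11$. Table~\ref{tab:example} lists the wheels obtained in Case~3. There are eleven vertices of the first kind and six of the second kind, and the tail of $W_7$ is unused.

For instance, the vertex with the full arc $[4,9]$ of $W_1$ is adjacent to $p_1,4,5,\dots,9$ in the layer of $F_3$, and to $p_0,10$ in the layer of $F_1$. The rim edges $\{0,1\}$ and $\{2,3\}$ give its neighbors in the other two layers.

\begin{table}[htb]
 \centering
 \renewcommand{\arraystretch}{1.15}
 \begin{tabular}{|c|c|c|c|l|}
  \hline
  wheel & frame & head & tail & full arcs, with the spoke used\\
  \hline
  $W_0$ & $F_0$ & -- & $[5,6]$ & $[0,5]$: $10$ in $W_5$;\quad $[6,0]$: $5$ in $W_5$\\
  $W_1$ & $F_3$ & $[9,2]$ & $[2,4]$ & $[4,9]$: $10$ in $W_2$\\
  $W_2$ & $F_1$ & $[7,10]$ & $[10,2]$ & $[2,7]$: $10$ in $W_7$\\
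  $W_3$ & $F_0$ & $[3,5]$ & $[5,9]$ & $[9,3]$: $6$ in $W_6$\\
  $W_4$ & $F_2$ & $[1,2]$ & -- & $[2,7]$: $10$ in $W_5$;\quad $[7,1]$: $4$ in $W_5$\\
  $W_5$ & $F_1$ & -- & $[4,5]$ & $[10,4]$: $5$ in $W_0$;\quad $[5,10]$: $0$ in $W_0$\\
  $W_6$ & $F_3$ & $[6,10]$ & $[10,1]$ & $[1,6]$: $9$ in $W_3$\\
  $W_7$ & $F_2$ & $[4,7]$ & $[7,10]$ & $[10,4]$: $5$ in $W_0$\\
  \hline
 \end{tabular}
 \caption{A cover of $K_{13,17}$ by four planar graphs. Rim vertices are taken modulo $11$.}
 \label{tab:example}
\end{table}

\section{Separation and Complexity}\label{sec:sep}

We can now compare the three parameters on all complete bipartite graphs. Cao, West, and Yang~\cite{Cao-21} proved that for $m,n\ge2$ the graph $K_{m,n}$ has a bar visibility representation with at most $\lceil(mn+4)/(2(m+n))\rceil$ bars per vertex. Visibility graphs of bars are planar, so such a representation yields a planar cover with at most this many copies of each vertex. Conversely, Euler's formula gives $mn\le2(m+n)\tf(K_{m,n})-4$. Hence
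\[
 \tf(K_{m,n})=\left\lceil\frac{mn+4}{2(m+n)}\right\rceil .
\]

\begin{corollary}\label{cor:sep}
 For $m,n\ge2$ we have
 \[
  \tf(K_{m,n})\le\tl(K_{m,n})=\tg(K_{m,n})\le\tf(K_{m,n})+1 .
 \]
 The first inequality is strict for infinitely many pairs $(m,n)$.
\end{corollary}
\begin{proof}
 The equality follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:euler}. With $\nu=m+n\ge4$ we have
 \[
  \frac{mn}{2(\nu-2)}-\frac{mn+4}{2\nu}<\frac{mn}{\nu(\nu-2)}\le\frac{\nu}{4(\nu-2)}\le\frac12,
 \]
 which gives the last inequality. For $m=n=4s-1$ with $s\ge2$, the two formulas give $\tf=s$ and $\tl=s+1$.
\end{proof}

Computing the thickness of an arbitrary graph is NP-hard~\cite{Man-83}. For $K_{m,n}$, our proof gives an optimal decomposition in time $O(mn)$, that is, linear in the number of edges. Indeed, for $m\le n$ the wheels have total size $O(m^2)$, and the sites of each vertex of the larger side are found in time $O(m)$.

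\section{Concluding remarks}\label{sec:fur}

We have shown that Euler's formula determines the thickness of every complete bipartite graph. The parity of $m$ enters the proof only in Lemma~\ref{lem:rotate}, and the parity of $n$ plays no role.

The rim and the hubs make sense on any surface, and the lower bound changes only through the Euler characteristic. On other surfaces, however, $m\le n$ no longer implies $r\le2k-2$, and the arcs of a wheel would have to overlap to make use of the handles or crosscaps. We leave the following open.

\begin{quest}
 Let $S$ be a closed surface with Euler characteristic $\chi$. Is $K_{m,n}$ the union of $k$ graphs embeddable in $S$ whenever $mn\le2k(m+n-\chi)$?
\end{quest}

Corollary~\ref{cor:sep} shows that, for complete bipartite graphs, allowing more planar graphs never reduces the number needed at a vertex. Our proof relies on one side being independent, so that its vertices can be placed without regard to each other.

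\begin{quest}
 Do the local thickness and the thickness coincide for every complete multipartite graph?
\end{quest}

\end{document}
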